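# Resonant tunneling through an ultrasmall quantum dot: exact current at arbitrary bias and magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the nonlinear current through a quantum dot with infinite Coulomb repulsion and wide-band leads, without selecting a class of diagrams. The level has $M$ spin states, which may be split by a magnetic field. The bias, the two tunnel couplings and the temperature $T>0$ are arbitrary. When the bias is switched on at the rate $2\pi T$, the current is a convergent series whose coefficients are equilibrium Matsubara functions. The stationary current is the limit of their binomial sums. We express every coefficient through finite matrices and the Stokes constant of one linear equation. The same calculation gives the dot Green's function at all Matsubara frequencies.

## I. Introduction

A small quantum dot between biased leads realizes the Anderson model out of equilibrium, and its Kondo resonance appears as a zero-bias anomaly [1]. König, Schmid, Schoeller and Schön [2] expressed the current by real-time diagrams. They summed those in which a vertical cut meets at most two tunneling lines, and predicted that the anomaly changes sign with the level position. As they point out, no small parameter controls this selection at low temperature.

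Later work has supplied renormalization-group approximations [3], exact Fermi-liquid expansions at small bias [4], and numerical steady-state methods [5]. The Bethe ansatz gives the thermodynamics [6]. Its extension to transport by Konik, Saleur and Ludwig is, as they state, not generically exact [7], and the scattering Bethe ansatz for this model uses phenomenological distribution functions [8]. Exact characteristics are known for the boundary sine-Gordon model and at the Toulouse point [9]. The imaginary-time method of Han and Heary requires an analytic continuation from imaginary voltages [10]. We know of no exact evaluation of the current in the model of Ref. [2].

In this paper we give one, for the dot without bosons. We first reduce the current at real bias to matrix elements of an equilibrium transfer operator. We then calculate all these matrix elements. The solution consists of Eqs. (6), (10), (18) and (20).

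Several ingredients have precedents. The relation between retarded and Matsubara multipoint functions is standard [11]. Impurity transfer operators on the thermal circle are due to Bazhanov, Lukyanov and Zamolodchikov [12], and their eigenvalues have been related to Stokes data in the Kondo model [13]. Our operator $L$ is a variant of the Lax operator of the Calogero–Sutherland derivative Schrödinger equation, whose spectral gaps are action variables [14]. The auxiliary spaces follow Feigin, Frenkel and Reshetikhin [15], and our Bethe equations are a degenerate form of those of Ref. [16].

The result is a series with exactly evaluated terms. Like Ref. [2], we do not prove that the current settles at long times. We do show that our stationary formula converges if and only if it does.

## II. Hamiltonian

We set $\hbar=k_B=1$ and measure energies in units of $2\pi T$. With $d_\sigma=|0\rangle\langle\sigma|$, $\sigma=1,\dots,M$, the Hamiltonian is

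$$H=\sum_\sigma\epsilon_\sigma d^\dagger_\sigma d_\sigma+\sum_{k\sigma\alpha}\Big(\epsilon_k a^\dagger_{k\sigma\alpha}a_{k\sigma\alpha}+g_\alpha T^\alpha_k d^\dagger_\sigma a_{k\sigma\alpha}+g_\alpha^{-1}T_k^{\alpha*}a^\dagger_{k\sigma\alpha}d_\sigma\Big).\tag{1}$$

The widths $\Gamma_\alpha=2\pi\sum_k|T_k^\alpha|^2\delta(E-\epsilon_k)$, $\alpha=L,R$, are constant up to a Lorentzian cutoff $E_C$. Let $\Gamma=\Gamma_L+\Gamma_R$ and $\gamma_\alpha=\Gamma_\alpha/\Gamma$. We take $E_C\to\infty$ at fixed renormalized levels [17], and define

$$\tilde\epsilon_\sigma=\epsilon_\sigma+(M-1)\frac{\Gamma}{2\pi}\ln\frac{E_C}{2\pi T},\qquad p_\sigma=\frac{i\tilde\epsilon_\sigma}{2\pi T},\qquad c=\frac{\Gamma}{2\pi T},\qquad\kappa=\frac{ic}{2\pi}.\tag{2}$$

A factor $E_C^{Mc}$ is dropped from the partition function $Z$. Appendix B shows that the tunneling expansion converges uniformly in this limit, so identities can be established order by order in $c$.

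The coupled system is in equilibrium at $t=-\infty$. The levels of lead $\alpha$ are then raised by $\mu_\alpha w(t)$. This is described by

$$z=e^{t},\qquad w=\frac{z}{1+z},\qquad g_\alpha=(1+z)^{-i\mu_\alpha}.\tag{3}$$

With $I_\alpha=e\langle\dot N_\alpha\rangle$, we calculate $I=\gamma_LI_R-\gamma_RI_L$. In a stationary state $I=I_R=-I_L$.

## III. Transfer-operator technique

### A. From real to imaginary time

For $|z|<1$ write $H(z)=\sum_{n\ge0}z^nH_n$, and expand the density matrix as $\sum_n z^n\varrho_n$. The equation of motion gives

$$in\varrho_n-[H_0,\varrho_n]=\sum_{k=1}^n[H_k,\varrho_{n-k}],\qquad\varrho_0=e^{-2\pi H_0}/Z.$$

This determines every $\varrho_n$, because the commutator with $H_0$ has real spectrum. Since $H$ is periodic under $t\to t-2\pi i$, the propagator from $t$ to $t-2\pi i$ obeys the same equation of motion. Hence

$$\varrho(z)=Z^{-1}\,T_\tau\exp\Big[-\int_0^{2\pi}d\tau\,H(ze^{-i\tau})\Big].\tag{4}$$

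We use this for finite leads and take the continuum limit coefficient by coefficient. Each coefficient in $I=\sum_{n\ge1}I_nz^n$ is thus a finite combination of equilibrium Matsubara functions.

Appendix A shows that $I$ is analytic in the $z$ plane cut along $(-\infty,-1]$. It can therefore be re-expanded in $w$, and at every real time

$$I(t)=(1-w)\sum_{N\ge1}w^N\sum_{n=1}^N\binom NnI_n.\tag{5}$$

The same appendix proves that

$$\boxed{\,I^{st}\equiv\lim_{t\to\infty}I(t)=\lim_{N\to\infty}\sum_{n=1}^N\binom NnI_n\,}\tag{6}$$

where the existence of either limit implies that of the other. So far we have used only that $d_\sigma$ is bounded. At finite $E_C$, Eqs. (4)–(6) also hold for finite repulsion and with the bosons of Ref. [2], if these have the temperature of the leads.

### B. The transfer operator

Let $D=i\partial_\tau$, $\Theta=\operatorname{sgn}D$ and $\oint=\int_0^{2\pi}d\tau/2\pi$. Fermionic modes $e^{-ir\tau}$ carry half-integer labels $r,s,m$.

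We represent the empty dot by a slave boson $b=\sum_nb_ne^{-in\tau}$ [18], and give each pseudoparticle the fugacity $e^{2\pi iy}$. The hybridization is $-ic\Theta/2$. After rescaling $\bar bb$ by $-2\pi i$, the boson action is $\mathcal S_0=\sum_n(n+y)\bar b_nb_n$. Integrating out the fermions of spin $\sigma$ gives $\Delta(y+p_\sigma)$, where

$$\Delta(v)=\det(L+v),\qquad L=D+\tfrac\kappa2\,b\,\Theta\,\bar b.\tag{7}$$

We normalize $\det(D+v)=1+e^{2\pi iv}$. The Gaussian integral is denoted by $\langle\cdots\rangle_b$, with $\langle1\rangle_b=(1-e^{2\pi iy})^{-1}$. The physical sector is the coefficient of $e^{2\pi iy}$ at large $\operatorname{Im}y$, written $[e^{2\pi iy}]$. The counterterms of Appendix B are understood.

Introduce the one-particle operator

$$S(v)=1-\kappa\,\bar b\,\big(D+v+\tfrac\kappa2\bar bb\big)^{-1}b.\tag{8}$$

Since $(1-\Theta)/2$ projects on negative modes, $\Delta(v)=\det(D+v+\frac\kappa2\bar bb)\det S_{--}$. Let $|0\rangle$ be the Fock state with all negative modes filled. Let $\hat S$ be the second-quantized form of $S$, normalized by $\langle0|\hat S|0\rangle=\Delta$. We define

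$$\mathcal T=[e^{2\pi iy}]\,\Big\langle\bigotimes_\sigma\hat S(y+p_\sigma)\Big\rangle_b.\tag{9}$$

The *grade* $\mathcal N$ of a state is its total mode number, counted from the lowest state with the same charges. The operator $\mathcal T$ conserves grade and charges, so it consists of finite blocks. Because $S_{r+q,s+q}(v)=S_{rs}(v+q)$, the sector with charges $q_\sigma$ is obtained from the neutral one by $p_\sigma\to p_\sigma+q_\sigma$.

For two leads, $\mathcal T$ acts on the even modes $\sum_\alpha\sqrt{\gamma_\alpha}\,\psi_{\sigma\alpha r}$ and trivially on the odd ones. Tunneling factors $g_\alpha(\tau)$ replace $\Theta$ by $\sum_\alpha\gamma_\alpha g_\alpha\Theta g_\alpha^{-1}$, and hence $\det S_{--}$ by $\det(g^{-1}Sg)_{--}$. The partition function becomes $\langle0|\hat g^{-1}\mathcal T\hat g|0\rangle$. Here multiplication by $e^{in\tau}$ in lead $\alpha$ is represented by $J_{\alpha,n}=\sum_{\sigma r}\psi^\dagger_{\sigma\alpha,r-n}\psi_{\sigma\alpha r}$.

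Now $\dot N_\alpha=i\,\partial H/\partial\ln g_\alpha$. We vary $\ln g_\alpha$ by a multiple of $e^{in\tau}$ in Eq. (4), and note that $\langle0|\hat g^{-1}=\langle0|$ for the ramp (3). This gives

$$I_n=\frac{ie}{2\pi Z}\langle0|\big[\gamma_LJ_{R,n}-\gamma_RJ_{L,n},\,\mathcal T\big]\exp\Big(i\sum_{\alpha}\mu_\alpha\sum_{k\ge1}\frac{(-1)^k}{k}J_{\alpha,-k}\Big)|0\rangle.\tag{10}$$

It remains to calculate the blocks of $\mathcal T$.

### C. Conservation laws

On a Fock space the matrix units act as $E_{rs}=\psi_r^\dagger\psi_s$. We also need the space $\mathcal W$ of polynomials in variables $\xi_{rs}$ of grade $r-s$. For $r,r'>0>s,s'$, with $\partial_{rs}=\partial/\partial\xi_{rs}$, the action is

$$E_{sr}=\partial_{rs},\quad E_{rr'}=\sum_s\xi_{rs}\partial_{r's},\quad E_{ss'}=-\sum_r\xi_{rs'}\partial_{rs},\quad E_{rs}=-\sum_{r's'}\xi_{rs'}\xi_{r's}\partial_{r's'}.$$

All these operators annihilate the constants. The quotient $\overline{\mathcal W}$ by the constants has the lowest vector $\xi=\xi_{1/2,-1/2}$, of grade one.

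We extend Eq. (9) by factors $\hat S(y+x_j)$ acting on copies of $\mathcal W$ or $\overline{\mathcal W}$. By the block Gauss decomposition of $S$, their matrix elements are polynomials in the entries of $\kappa\bar b(L+y+x_j)^{-1}b$. The Fourier coefficient in Eq. (9) can be taken at arbitrarily large $\operatorname{Im}y$. Each order of $\mathcal T$ is therefore entire in the $x_j$.

Define $\{X,Y\}=\sum_n(\partial_{b_n}X\,\partial_{\bar b_n}Y-\partial_{\bar b_n}X\,\partial_{b_n}Y)$. Integration by parts gives

$$\langle\{X,Y\}\rangle_b=\langle\{X,\mathcal S_0\}\,Y\rangle_b.\tag{11}$$

Frequency conservation gives $\{\hat S,\mathcal S_0\}=[\mathcal N,\hat S]$. For two factors with arguments $v_1,v_2$, Appendix C shows that

$$\{\hat S_1,\hat S_2\}=-\kappa[\Omega_{12},\hat S_1\hat S_2],\qquad\Omega_{12}=\sum_{k,r,s}\frac{E^{(1)}_{r+k,r}E^{(2)}_{s,s+k}}{v_1-v_2+r-s}.\tag{12}$$

Take for $X$ the auxiliary factor $j$ and for $Y$ the product of all other factors. Then

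$$[A_j,\mathcal T]=0,\qquad A_j=\mathcal N_j+\kappa\sum_{i\ne j}\Omega_{ji},\tag{13}$$

where $i$ runs over both Fock and auxiliary factors. Since $\sum_rE_{rr}=0$ on $\mathcal W$, the sum over the Fermi sea converges if $r$ is summed first. At fixed grade, $\Omega_{ji}$ is a rational matrix that vanishes as $x_j\to\infty$.

### D. The lowest matrix element

The state $|\mathrm{top}\rangle=|0\rangle\otimes\xi^{\otimes n}$ is the only one of grade $n$ when $n$ copies of $\overline{\mathcal W}$ are present. It is therefore an eigenvector of $\mathcal T$. We call its eigenvalue $Z(p;x)$, so that $Z=Z(p)$ for $n=0$.

The diagonal entries in the Gauss decomposition of $S(v)$ are $\Delta(v+r+\frac12)/\Delta(v+r-\frac12)$. Each $\xi$ thus contributes $\Delta(v+1)\Delta(v-1)/\Delta(v)^2$. Up to the normalization already fixed, $Z(p;x)=[e^{2\pi iy}]\langle\det W(L+y)\rangle_b$, with

$$W(y)=i^{1-M}\prod_{\sigma=1}^M(y+p_\sigma)\prod_{j=1}^n\Big[1-\frac1{(y+x_j)^2}\Big].\tag{14}$$

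Write the eigenvalues of $L$ as $\lambda_m=m+\kappa u_m$. Appendix C proves $\{\lambda_m,\lambda_{m'}\}=0$ and constructs functions $Q_m$ such that $\kappa^3\partial_\kappa u_m=\{Q_m,\lambda_m\}$. Also $\{\lambda_m,\mathcal S_0\}=0$, because $\mathcal S_0$ generates only translations and phase rotations. For any polynomial $O(u)$, Eq. (11) now yields

$$\kappa^3\partial_\kappa\langle O\rangle_b=\sum_m\big\langle\{Q_m\,\partial O/\partial u_m,\lambda_m\}\big\rangle_b=0.$$

The joint moments of the $u_m$ do not depend on the coupling. We may use their values at $\kappa=0$, which involve only $\eta_n=\bar b_nb_n$:

$$Z(p;x)=[e^{2\pi iy}]\int\prod_nd\eta_n\,e^{-(n+y)\eta_n}\prod_mW\Big(y+m+\frac\kappa2\sum_n\operatorname{sgn}(m-n)\,\eta_n\Big).\tag{15}$$

This describes hard rods of unit length with gaps $\kappa\eta_n$. Appendix D evaluates it through the linear equation

$$\Big(y-\frac c2-\kappa\frac{d}{dy}\Big)F(y)=W\big(y+\tfrac12\big)\,F(y+1).\tag{16}$$

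In the upper half plane, let $F_\pm$ be the solutions with $F_\pm/F_0\to1$ as $\operatorname{Re}y\to\pm\infty$, where

$$\ln F_0=(1-M)\Big(y\ell-y-\frac\kappa2\ell^2\Big)-\Big(\frac{1+c}2+\sum_\sigma p_\sigma\Big)\ell,\qquad\ell=\ln(-iy).\tag{17}$$

The eigenvalue is the Stokes constant

$$\boxed{\,Z(p;x)=\lim_{y\to i\infty}e^{-2\pi iy}(-iy)^{-c}\Big[\frac{F_+(y)}{F_-(y)}-1\Big]\,}\tag{18}$$

It is entire in $p$ and $x$, and analytic for $\operatorname{Re}c>-1$. Appendix D constructs $F_\pm$ and reduces Eq. (18) to a Volterra equation on a finite interval.

### E. All other matrix elements

Fix a grade $n$. Let $\mathcal V_j$ be the grade-$n$ subspace of the product of the $M$ neutral Fock spaces and $j$ copies of $\overline{\mathcal W}$. Then $\mathcal V_0$ is the block we want, and $\mathcal V_n$ is spanned by $|\mathrm{top}\rangle$.

Replacing the last of the $j$ copies by $\mathcal W$ gives the space $\mathcal V_{j-1}\oplus\mathcal V_j$. On it,

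$$A_j=\begin{pmatrix}0&\kappa C_j\\0&B_j\end{pmatrix},\qquad\mathcal T=\begin{pmatrix}\mathcal T_{j-1}&X_j\\0&\mathcal T_j\end{pmatrix}.$$

The finite matrices $B_j$ and $C_j$ are known explicitly from Eqs. (12) and (13). With $K_j=C_jB_j^{-1}$, the vanishing commutator reads

$$K_j\mathcal T_j-\mathcal T_{j-1}K_j=X_j/\kappa.$$

The unknown $X_j$ is entire in $x_j$, so it drops out of a closed contour integral. For an entire function $h(x_1,\dots,x_n)$ define

$$\Phi[h]=\oint\frac{dx_1}{2\pi i}K_1\cdots\oint\frac{dx_n}{2\pi i}K_n\;h\,|\mathrm{top}\rangle.\tag{19}$$

The integrals are done from the right, each over a circle enclosing all poles in its variable. Each result is entire in the remaining variables. Moving $\mathcal T$ through the $K_j$ one at a time gives

$$\boxed{\,\mathcal T\,\Phi[h]=\Phi\big[Z(p;x)\,h\big]\,}\tag{20}$$

Both sides are analytic for $\operatorname{Re}c>-1$, so this holds for all $c>0$. Appendix E proves that the vectors $\Phi[h]$ span $\mathcal V_0$ when the $\tilde\epsilon_\sigma$ are distinct, except possibly at finitely many $c$. The remaining cases, including zero field, follow by continuity.

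## IV. Results

### A. The nonlinear current

For any $T>0$, $M$, $\Gamma_\alpha$, $\tilde\epsilon_\sigma$ and $\mu_\alpha$, the current is obtained as follows.

1. Expand the exponential in Eq. (10) to grade $n$ and pass to even and odd modes. Finitely many Fock states occur, with coefficients polynomial in $\mu_L,\mu_R$.
2. In each block that occurs, choose polynomials $h_1,h_2,\dots$ whose images under $\Phi$ form a basis. With these vectors as columns,
$$\mathcal T=\big(\Phi[Z(p;x)h_1],\Phi[Z(p;x)h_2],\dots\big)\big(\Phi[h_1],\Phi[h_2],\dots\big)^{-1}.$$
3. Insert the resulting $I_n$ in Eq. (5) or (6).

Every $I_n$ contains all orders in $\Gamma$. If $e_\sigma$ is the unit vector in direction $\sigma$, the first one is

$$I_1=\frac{e}{\pi}(\mu_L-\mu_R)\,\gamma_L\gamma_R\sum_\sigma\Big[1-\operatorname{Re}\frac{Z(p+e_\sigma)}{Z(p)}\Big].\tag{21}$$

There is also a diagonal form. The $A_j$ commute, since $\Omega$ is a sum over integer shifts of the rational solution of the classical Yang–Baxter equation. They all annihilate $|\mathrm{top}\rangle\in\mathcal V_n$ when

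$$\frac1\kappa=\sum_\sigma\frac1{x_i-p_\sigma}+\sum_{j\ne i}\frac{2}{(x_i-x_j)[(x_i-x_j)^2-1]}.\tag{22}$$

Suppose that no $x_i-x_j$ or $x_i-p_\sigma$ is an integer. On the kernel of $B_j$, the matrix $C_j$ intertwines $\mathcal T$ and the remaining $A_i$. Hence $C_1\cdots C_n|\mathrm{top}\rangle$, if nonzero, is an eigenvector with eigenvalue $Z(p;x)$. Equation (20) does not rely on completeness of these solutions.

### B. Green's function in a magnetic field

The Schur complement of $S_{--}$ is the positive-mode block of $1-\kappa\bar b(L+v)^{-1}b$. The equilibrium Green's function at $\omega_r=2\pi Tr>0$ is therefore given by

$$1-i\Gamma G_\sigma(i\omega_r)=\langle0|\psi_{\sigma r}\,\mathcal T\,\psi^\dagger_{\sigma r}|0\rangle/Z.$$

Put $p'=p+e_\sigma$. For arbitrary level splittings, the two lowest frequencies give

$$1-i\Gamma G_\sigma(i\pi T)=\frac{Z(p')}{Z(p)},\qquad1-i\Gamma G_\sigma(3i\pi T)=\sum_x\frac{(x-p'_\sigma)^{-2}}{\sum_{\sigma'}(x-p'_{\sigma'})^{-2}}\,\frac{Z(p';x)}{Z(p)}.\tag{23}$$

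The sum runs over the roots of $\kappa\sum_{\sigma'}(x-p'_{\sigma'})^{-1}=1$, which is quadratic for spin $1/2$. The weights come from the grade-one eigenvectors, whose components are $(x-p'_{\sigma'})^{-1}$. Degenerate cases are understood as limits.

### C. Limiting cases

For $M=1$ and $n=0$, the substitution $F=\int d\tau\,e^{iy\tau}\varphi$ turns Eq. (16) into

$$i(1-e^{i\tau})\varphi'=\big[(p-\tfrac12)e^{i\tau}+c(\pi-\tau)/2\pi\big]\varphi.$$

The solution that starts as $\tau^{p-1/2+c/2}$ behaves as $-ie^{i\pi p}(2\pi-\tau)^{p-1/2-c/2}$ near $2\pi$. With Euler's function $\Gamma_E$, Eq. (18) gives

$$Z_1(p)=\frac{2\pi e^{i\pi p}}{\Gamma_E(\frac{1+c}2+p)\,\Gamma_E(\frac{1+c}2-p)}.$$

This is the noninteracting partition function. Equation (23) then gives $G(i\pi T)=(i\pi T-\epsilon+i\Gamma/2)^{-1}$, as it must.

For general $M$, the expansion of Eq. (15) through order $c^2$ is

$$Z=1+\sum_\sigma[Z_1(p_\sigma)-1]+\frac{\kappa^2}4\sum_{\sigma<\sigma'}\int\frac{dy}{y^2}\,e^{-2\pi iy}\,\Psi(y+p_\sigma)\Psi(y+p_{\sigma'}).$$

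Here $\Psi(v)$ is the sum of the digamma functions at $\frac12\pm v$, and the path runs above all poles. Consider a deep degenerate level. Shifting one $p_\sigma$ by 1 reverses the sign of one double pole in each of $M-1$ pair terms. Together with the single-spin term, this gives the real $\Gamma^2$ contribution $-\Gamma^2/2\tilde\epsilon^2$ to $Z(p')/Z(p)$. Equation (21) then contains the cotunneling transmission $M\Gamma_L\Gamma_R/\tilde\epsilon^2$, including spin flips.

## V. Conclusions

We have replaced the two-line approximation of Ref. [2] by an exact series for the current through the infinite-$U$ dot. Its terms require finite matrices and a single linear equation.

The solution needs $T>0$. With bosons, the series holds but we have not evaluated its coefficients. The matrices grow rapidly with $n$, and we have not estimated the rate of convergence. We have made no numerical evaluation, and so have not located the level position at which the zero-bias anomaly changes sign.

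## Appendix A: Convergence of the series for the current

On the Keldysh contour the leads produce the kernel $\sum_\alpha\Gamma_\alpha k(t,t')g_\alpha(t)/g_\alpha(t')$. Uniformly in $E_C$, $|k|\le C/|\sinh\frac{t-t'}2|$. The current $I$ is an integral of dot two-point functions against

$$k(t,t')\big[g_L(t)/g_L(t')-g_R(t)/g_R(t')\big]$$

and its transpose. This weight is uniformly integrable in $t'$, since the bracket vanishes at $t'=t$.

Shift the argument of $g_\alpha$ by $i\theta$, with $|\theta|\le\theta_0<\pi$. This multiplies $g_\alpha$ by $(1-w+we^{i\theta})^{-i\mu_\alpha}$. That factor and its inverse are bounded and Lipschitz on $0\le w\le1$. Since

$$2\sinh\frac{t-t'}2=\frac{w-w'}{\sqrt{w(1-w)w'(1-w')}},$$

the kernel changes by at most $Ce^{-(|t|+|t'|)/2}$.

Expand in this change about the real ramp. Correlators of dot operators are bounded by one, so order $l$ is bounded by $C^{l+1}/l!$, uniformly in $t$ and $E_C$. The same expansion about equilibrium, for the current at time zero with the profile $g_\alpha(ze^{t'})$, converges locally uniformly for $z\notin(-\infty,-1]$. Thus $I(z)$ is analytic there and bounded in every sector $|\arg z|\le\theta_0$. Its Taylor coefficients converge as $E_C\to\infty$, so Vitali's theorem transfers these properties to the limit.

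If $I(t)\to I^{st}$, Lindelöf's theorem gives $I(z)\to I^{st}$ uniformly in these sectors. Now

$$\sum_{n=1}^N\binom NnI_n=\oint\frac{dz}{2\pi iz}\Big(1+\frac1z\Big)^NI(z).$$

Take the contour from $-3/4$ along the directions $e^{\pm3\pi i/4}$, and close it on the right along $|z|=N$. The factor $|1+1/z|^N$ is at most $e^{-aN/|z|}$ on the rays, for some $a>0$, and is bounded on the arc. The weight multiplying $I$ has integral one and bounded total variation, and it tends to zero on bounded sets. This proves Eq. (6). The converse is Abel's theorem applied to Eq. (5).

## Appendix B: The wide-band limit

*The tunneling series.* In imaginary time, split each contraction into two parts, one for each arc joining its ends. Each part is bounded by $C/s$, where $s$ is the length of the arc.

Lines whose arc contains no vertex are summed, with the counterterms, into dot propagators. Their Laplace transforms are $[\omega+O(\ln|\omega|)]^{-1}$. The propagators are therefore bounded on $[0,2\pi]$, uniformly in $E_C$ and locally uniformly in complex $c,p$. The same holds for a closed chain without further vertices.

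Consider $k$ remaining lines. Creation and annihilation vertices alternate, so each arc covers at least three of the intervals $\delta_l$ between vertices. Any $j$ consecutive intervals then contain at most $3j/5$ arcs. By the fractional form of Hall's theorem, each line can distribute a unit weight over its intervals so that interval $l$ receives $\theta_l\le3/5$. Hence $\prod s^{-1}\le\prod_l\delta_l^{-\theta_l}$, with $\sum_l\theta_l=k$.

Dirichlet's integral now bounds the ordered integral of $\prod s^{-3/2}$ by $C^k/\Gamma_E(k/2)$. The sum over the $k!$ pairings is at most $C^k(k!)^{1/2}$. For $\prod s^{-1/2}$, dropping the time ordering bounds the same sum by $C^k/k!$. The Schwarz inequality gives $C^k(k!)^{-1/4}$ for $\prod s^{-1}$. A fixed number of external vertices does not affect convergence. The matrix elements of $\mathcal T$ are thus entire in $c$ and $p$, and the limit can be taken term by term.

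*Power counting.* In frequency space, every pseudoparticle line decays as the inverse of its frequency and every vertex is bounded. A connected subgraph with $V$ vertices has degree $1-V$. Only tadpoles, which have $V=1$, diverge.

With a symmetric cutoff $\Lambda$, they are cancelled by adding $\kappa\ln\Lambda$ to $L$ and $M\kappa\ln\Lambda\oint\bar bb$ to $\mathcal S_0$. This is the renormalization (2). The remainders grow only logarithmically, and all other sums converge absolutely [19]. The cutoff may therefore be placed on the pseudoparticles instead of the leads.

Equation (11) is then exact with the bracket restricted to $|n|\le\Lambda$. The bracket merges two vertices into one bounded vertex, so the same counting applies. The omitted terms vanish by dominated convergence, except possibly for a boson tadpole on the merged vertex. With frequency transfer $k$, that term requires $|n|>\Lambda\ge|n+k|$. It is $O(|k|/\Lambda)$ at fixed $k$ and uniformly $O(\ln(2+|k|))$, so it vanishes too.

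The function $Q_m$ adds one vertex that grows linearly with frequency. Its legs belong to different open fermion lines, so a loop through it contains at least two other vertices. The degree is $2-V\le-1$, and the argument is unchanged.

*The product over eigenvalues.* Let $u_m^0$ be $u_m$ at $\kappa=0$. If every sign in $L$ is replaced by $\operatorname{sgn}m$, then $L=D\pm\frac\kappa2\bar bb+\text{const}$, whose eigenvalues are linear in $\kappa$. So $u_m-u_m^0$ receives contributions only from frequencies of order $|m|$, or from the variation $\ln|1+k/m|$ of a tadpole. All degrees being at most $-1$, this insertion is $O(|m|^{-1/2})$, uniformly in $\Lambda$.

It enters $\ln\det$ with a factor $1/m$, so its sum converges uniformly. The sum of $u_m^0/m$ is the tadpole. The determinant is therefore a limit of functions of the $u_m$ with $|m|\le m_0$, with $\oint\bar bb$ in the counterterm replaced by $u_{m_0}-u_{-m_0}$. This justifies Eq. (15).

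## Appendix C: Poisson brackets

The relations $\chi^+=S\chi^-$ and $\bar\chi^-=\bar\chi^+S$ are equivalent to

$$\chi^\pm=\chi\pm\tfrac12\bar bf,\quad(D+v)f=-\kappa b\chi,\qquad\bar\chi^\pm=\bar\chi\mp\tfrac12b\bar f,\quad(v-D)\bar f=-\kappa\bar b\bar\chi.$$

From Eq. (8), $\oint\bar\chi^+\delta S\,\chi^-=\oint(\bar f\chi\,\delta b+\bar\chi f\,\delta\bar b)$. With $\rho_{12}=\bar f_1f_2$, the bracket of two such matrix elements is $\oint(\rho_{12}\bar\chi_2\chi_1-\rho_{21}\bar\chi_1\chi_2)$. The equations above also give

$$j^\pm_{12}\equiv\bar\chi_1^\pm\chi_2^\pm=\bar\chi_1\chi_2-\tfrac14\bar bb\,\rho_{12}\pm\tfrac1{2\kappa}(D+v_2-v_1)\rho_{12}.$$

The bracket is therefore

$$\kappa\oint\Big[j^+_{21}\frac1{D+v_2-v_1}j^+_{12}-j^-_{21}\frac1{D+v_2-v_1}j^-_{12}\Big],$$

which is Eq. (12) for one particle in each factor.

After multiplication by $(S_1S_2)^{-1}$ this is an identity in the tensor square of the Lie algebra, so it holds in each of our representations. At fixed $b$, the contributions from the bottom of a truncated Fermi sea vanish, since $S_{rs}-\delta_{rs}=O(1/r)$. The remaining normalization of $\hat S$ depends only on $\oint\bar bb$, whose brackets with $S$ vanish.

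Next let $f,\bar f$ be the right and left eigenfunctions of $L$ for $\lambda_m$, with $\rho=\bar ff$ and $\oint\rho=1$. Put $\zeta=\Theta(\bar bf)$ and $\bar\zeta=-\Theta(b\bar f)$, with $\operatorname{sgn}0=0$. The flow $\dot X=\{X,\lambda_m\}$ is

$$\dot b=\tfrac\kappa2f\bar\zeta,\qquad\dot{\bar b}=-\tfrac\kappa2\bar f\zeta.$$

For an antiperiodic function $a$, one checks on Fourier modes the operator identity $\Theta a\Theta=a+(\Theta a)\Theta-\Theta(\Theta a)$. Here $(\Theta a)$ acts by multiplication. Together with the eigenvalue equations, it gives

$$[L,f\Theta\bar f]=\tfrac\kappa2\big(f\bar\zeta\,\Theta\,\bar b-b\,\Theta\,\zeta\bar f\big),\qquad\text{so}\qquad\dot L=\tfrac\kappa2[L,f\Theta\bar f].$$

All eigenvalues are conserved, which proves $\{\lambda_{m'},\lambda_m\}=0$. Moreover $\dot f/f=\dot{\bar f}/\bar f=-\frac\kappa2\Theta\rho$. Hence $\vartheta=\frac12D\ln(f/\bar f)$ is conserved, while $\dot\rho/\rho=-\kappa\Theta\rho$.

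Define $Q_m=\oint\vartheta\,\Theta\ln\rho$. Using $\Theta^2\rho=\rho-1$, $\oint\vartheta=m$ and $\oint\rho\vartheta=\oint\bar fDf$, we find

$$\{Q_m,\lambda_m\}=\kappa\Big(m-\oint\bar fDf\Big).$$

The Hellmann–Feynman theorem gives $\kappa\partial_\kappa\lambda_m=\lambda_m-\oint\bar fDf$. The right side above is thus $\kappa^3\partial_\kappa u_m$.

## Appendix D: Evaluation of the hard-rod integral

Let $\hat a=y-\kappa\partial_y$ and $P_n=(\hat a+n)^{-1}W(y+n+\frac12)$. Write each resolvent as $\int d\eta_n\,e^{-\eta_n(\hat a+n)}$, and use $e^{-\eta\hat a}W(y)=W(y+\kappa\eta)e^{-\eta\hat a}$. The Weyl symbol of $\cdots P_{-1}P_0P_1\cdots$, a function of $(y,a)$, is then the integral in Eq. (15) with weights $e^{-(n+a)\eta_n}$.

The counterterms conjugate this product by $\Lambda^{My-\hat a}$. The normalizations of Sec. III B multiply its symbol by $e^{i\pi(My-a)}$, which places $i^{My-\hat a}$ on both sides. Up to numerical factors the operator is $\mathcal G_-^{-1}\mathcal G_+$, with

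$$\mathcal G_+=\lim_{\Lambda\to\infty}P_0\cdots P_{\Lambda-1}(-i\Lambda)^{\hat a-My},\qquad\mathcal G_-^{-1}=\lim_{\Lambda\to\infty}(i\Lambda)^{My-\hat a}P_{-\Lambda}\cdots P_{-1}.$$

Both satisfy $\hat a\,\mathcal G_\pm(y)=W(y+\frac12)\mathcal G_\pm(y+1)$. The prefactor $i^{1-M}$ in Eq. (14) makes the factors at $\pm\Lambda$ cancel.

The symbol has the form $1+e^{2\pi iy}\Xi(a-y)+\cdots$, with $\Xi(0)=Z(p;x)$. Its second term is the symbol of $e^{i\pi y}\Xi(-\kappa\partial_y)e^{i\pi y}$. Acting on $e^{-i\pi y}$, we obtain

$$\mathcal G_+e^{-i\pi y}=\mathcal G_-\big[e^{-i\pi y}+Z(p;x)\,e^{i\pi y}+O(e^{3\pi iy})\big].$$

The functions $e^{i\pi y}\mathcal G_\pm e^{-i\pi y}$ solve Eq. (16). The factors $(\mp i\Lambda)^{\hat a-My}$ reproduce $F_0(y\pm\Lambda)$ up to a constant, so these solutions are $F_\pm$. Likewise $e^{-i\pi y}\mathcal G_-e^{i\pi y}\simeq(-iy)^cF_0$. This proves Eq. (18) in every order in $c$.

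For finite $c$, put $F=F_0Y$. Equation (16) becomes $Y(y+1)-Y(y)=U_0Y+U_1Y'$. At large $|y|$ the coefficients are convergent series in $1/y$ and $\ell/y$, with

$$U_0=O(\ell^2/y^2),\qquad U_1=-\kappa/y+O(\ell/y^2).$$

Write $U_i=\int_0^\infty d\tau\,e^{iy\tau}\check U_i$ and $Y=1+\int_0^\infty d\tau\,e^{iy\tau}\phi$. Then

$$(e^{i\tau}-1)\phi(\tau)=\check U_0(\tau)+\int_0^\tau ds\,\big[\check U_0(\tau-s)+is\,\check U_1(\tau-s)\big]\phi(s).$$

After division by $e^{i\tau}-1$, the kernel is only logarithmically singular at the origin. The iteration converges on $(0,2\pi)$, and also on rays above and below the real axis, with exponential bounds. These rays define $F_+$ and $F_-$.

We have $\check U_0(0)=0$ and $\check U_1(0)=-c/2\pi$. Differentiating once gives a Volterra equation for $(2\pi-\tau)^{1+c}\phi$ whose kernel is integrable up to $2\pi$ when $\operatorname{Re}c>-1$. The endpoint value exists and is analytic in all parameters. The difference between the two rays is dominated by this singularity, so

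$$Z(p;x)=\frac{2\pi i}{\Gamma_E(1+c)}\lim_{\tau\uparrow2\pi}(2\pi-\tau)^{1+c}\phi(\tau).$$

This proves the analyticity stated after Eq. (18).

## Appendix E: Completeness

For polynomial $h$, the integrals (19) are residues at infinity, and $\Phi[h]$ is a polynomial in $\kappa$. It suffices to prove spanning at $\kappa=0$, where $K_j=C_j\mathcal N_j^{-1}$.

Choose a polynomial $P$. On a factor with parameter $p$ (or $x_j$), define $R=\sum_sP(p+s+\frac12)E_{s+1,s}$. On a tensor product, let $R$ be the sum over factors.

The residue of $\Omega_{ji}$ at $x_j=p+l$ is the quadratic Casimir operator, with the labels of factor $i$ shifted by the integer $l$. It commutes with $R$. Its matrix element from $\xi$ to $1$ in factor $j$ is $E^{(i)}_{l+1/2,\,l-1/2}$. Summing residues gives, for any vector $\phi$ of the other factors,

$$\oint\frac{dx_j}{2\pi i}\,P(x_j)\,C_j\,(\phi\otimes R^k\xi)=\big[(\operatorname{ad}R)^kR\big]\phi=\delta_{k0}\,R\phi.$$

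By induction, $\Phi[\prod_jP(x_j)]=R^n|0\rangle$.

Neutral Fock states of grade $n$ are labelled by $M$-tuples of Young diagrams, and $R$ adds one box. The coefficient of such a state in $R^n|0\rangle$ is a positive integer times

$$\prod_\sigma\ \prod_{\text{boxes }(i,j)\text{ of diagram }\sigma}P(p_\sigma+j-i).$$

If no difference $p_\sigma-p_{\sigma'}$ is an integer, different states give different monomials in the values of $P$. These monomials are linearly independent, so the vectors $R^n|0\rangle$ span $\mathcal V_0$. For distinct real $\tilde\epsilon_\sigma$ the condition holds in every charge sector.
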